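\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\bf\Large A Short Proof of the
Brezis--Seeger--Van Schaftingen--Yung-Type Characterization of
Homogeneous Ball Banach Sobolev Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 46E30.\endgraf
{\it Key words and phrases.} ball Banach Sobolev space,
difference quotient, maximal operator, logarithmic mollifier,
$(\varepsilon,\infty)$-domain.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
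\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small{\bf Abstract}\quad
Let $\Omega$ be $\rn$ or an $(\varepsilon,\infty)$-domain, and let $X$ be a
ball Banach function space. Under suitable hypotheses on $X$, Zhu, Yang,
and Yuan characterized $\dot W^{1,X}(\Omega)$ by the size of the level sets
of difference quotients. We give a short proof of their theorem that treats
both kinds of domain and all parameters together. It uses no
Bourgain--Brezis--Mironescu formula, extension theorem, density theorem in
$\dot W^{1,X}$, Muckenhoupt weights, or extrapolation. The main step is a
pointwise bound for the gradient of one explicit mollification. The proof
also shows that the absolute continuity of the norms of $X$ and $X'$,
assumed in the original theorem, is unnecessary.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\rn$ be open, $p\in[1,\infty)$, and
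$\gamma\in\mathbb R\setminus\{0\}$. For $f\in L^1_\loc(\Omega)$ and
$\lambda\in(0,\infty)$, consider the level set
$$
E_\lambda[f]:=\left\{(x,y)\in\Omega\times\Omega:\ x\ne y,\
|f(x)-f(y)|>\lambda|x-y|^{1+\frac\gamma p}\right\}.
$$
Bourgain, Brezis, and Mironescu \cite{bbm} showed that Sobolev functions
can be recognized from limits of integrals of difference quotients; we call
this the BBM formula. The sets $E_\lambda[f]$ carry the same information.
Extending work of Nguyen \cite{n} for $\gamma=-p$, and of Brezis et al.\
\cite{bvy} and Poliakovsky \cite{po} for $\gamma=n$, Brezis, Seeger,
Van Schaftingen, and Yung \cite{bsvy} proved that, if $\Omega=\rn$ and
$p>1$, then
\begin{equation}\label{classical}
\sup_{\lambda>0}\lambda^p\iint_{E_\lambda[f]}|x-y|^{\gamma-n}\,dx\,dy
\sim\|\,|\nabla f|\,\|_{L^p(\rn)}^p,
\end{equation}
and the left-hand side is finite only when $f\in\dot W^{1,p}(\rn)$.

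The ball Banach function spaces $X$ of Sawano et al.\ \cite{shyy} include
Morrey, Lorentz, and Orlicz spaces as well as weighted and variable
Lebesgue spaces. Versions of \eqref{classical} for such $X$ were obtained by
Dai et al.\ \cite{dlyyz} and Zhu et al.\ \cite{zyy1}, in terms of
\begin{equation}\label{functional}
[f]_{X,\Omega}:=\sup_{\lambda>0}\lambda\left\|\left[\int_\Omega
\one_{E_\lambda[f]}(\cdot,y)|\cdot-y|^{\gamma-n}\,dy
\right]^{\frac1p}\right\|_{X(\Omega)};
\end{equation}
see \cite{hlyyz} for higher-order gradients. Zhu, Yang, and Yuan
\cite[Theorems 3.1 and 3.12]{zyy} then proved, on $\rn$ and on
$(\varepsilon,\infty)$-domains, that a locally integrable $f$ satisfies
\begin{equation}\label{goal}
f\in\dot W^{1,X}(\Omega)\iff[f]_{X,\Omega}<\infty,
\quad\text{with}\quad
[f]_{X,\Omega}\sim\|\,|\nabla f|\,\|_{X(\Omega)}.
\end{equation}

Their proof rests on three theorems from companion articles: the upper
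estimate on $\rn$ from \cite{zyy1}, an extension theorem for
$\dot W^{1,X}(\Omega)$ from \cite{zyy2}, and a BBM-type characterization of
$W^{1,X}$, also from \cite{zyy2}. These are joined by extrapolation from
$A_1$ weights, by Lorentz space duality (separately for each sign of
$\gamma$), and by weak compactness in $X$. The passage through the BBM
formula follows \cite[Section 4]{bsvy}, and it is still the route taken by
Hyt\"onen et al.\ \cite{hyyz} on metric measure spaces. For $X=L^p$, finer
lower bounds of $\Gamma$-liminf type are due to Gobbino and Picenni
\cite{gp} when $\gamma>0$ and to Picenni \cite{pi} when $\gamma<-p$. They
use a dyadic discretization and slicing.

In this article we prove \eqref{goal} directly and under fewer hypotheses
(Theorem \ref{main}). Beyond basic real analysis, we quote only the
identity $Y''=Y$ for function spaces and the Fefferman--Stein maximal
inequality. Each implication comes from one pointwise estimate.

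For the necessity, this is the Lusin--Lipschitz inequality. Its use for this
purpose is not new; see \cite{n}, \cite[Remark 2.3]{bvy},
\cite[Proposition 2.1]{bsvy}, and, combined with extrapolation and density,
\cite{zyy1}. Versions of the inequality on domains are due to Haj\l asz
\cite{haj} and Harjulehto \cite{har}. We prove the one we need by sliding a
ball along a curve, a continuous form of the usual chaining argument.
Applying it inside $\Omega$ makes extension and density unnecessary. In
place of weights we use the pair $(h,\M h)$, as Fefferman and Stein did in
\cite{fs}.

For the sufficiency, we truncate $f$ at height $k$ and convolve it with a
kernel whose mass is spread evenly over the scales between $k^{-2}$ and
$k^{-1}$. Only the levels $\lambda$ between two fixed powers of $k$ then
matter. Integrating over these levels costs a factor $\log k$, which the
normalization of the kernel cancels. This step also has ancestors.
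Truncation is used in \cite{bsvy,zyy}. Integration in $\lambda$ was used by
Nguyen \cite{n} to reach the BBM formula; see also \cite{po}. The gradient of
our mollification is a nonlocal gradient of the kind studied by Mengesha and
Spector \cite{ms} and by Brezis and Mironescu \cite{bm}. Our contribution is
to combine these ideas into the pointwise bound of Lemma \ref{mollify},
from which $\nabla f$ is obtained without any BBM-type theorem or any
compactness in $X$.

Section \ref{s2} contains the definitions and the two quoted results.
Section \ref{s3} contains the theorem and its proof. Section \ref{s4} applies
it to Lorentz spaces, including endpoints that the hypotheses of \cite{zyy}
exclude.

We close with notation. Functions may be real or complex valued. We write
$B(x,r)$ for an open ball, $B_1:=B(\mathbf 0,1)$, and $\sigma:=n|B_1|$ for
the measure of the unit sphere. The average of $g$ over a ball $B$ is
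$\langle g\rangle_B$, and $\M g(x):=\sup_{B\ni x}\langle|g|\rangle_B$ is the
Hardy--Littlewood maximal function. The relation $a\lesssim b$ means
$a\le Cb$ with $C$ depending only on the quantities listed in Theorem
\ref{main}, and $a\sim b$ means $a\lesssim b\lesssim a$.

\section{Ball Banach Function Spaces and Their Sobolev Spaces}\label{s2}

The following definitions agree with those of \cite{shyy,zyy}.

\begin{definition}\label{bbfs}
Let $\|\cdot\|_X$ be a norm, allowed to take the value $\infty$, on the
measurable functions on $\rn$ modulo equality almost everywhere. The space
$X:=\{g:\ \|g\|_X<\infty\}$ is a \emph{ball Banach function space} if
\begin{enumerate}
\item[(i)] $|g|\le|h|$ implies $\|g\|_X\le\|h\|_X$;
\item[(ii)] $0\le g_k\uparrow g$ implies $\|g_k\|_X\uparrow\|g\|_X$;
\item[(iii)] for every ball $B$, one has $\one_B\in X$ and
$\int_B|g|\le C_B\|g\|_X$ for all $g\in X$.
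\end{enumerate}
The \emph{associate space} $X'$ and the \emph{convexification} $X^q$, with
$q\in(0,\infty)$, are given by
$$
\|h\|_{X'}:=\sup_{\|g\|_X\le1}\int_{\rn}|gh|
\quad\text{and}\quad
\|g\|_{X^q}:=\|\,|g|^q\|_X^{1/q}.
$$
\end{definition}

Applying (i) and (ii) to $\inf_{j\ge k}g_j$ gives, for nonnegative $g_k$,
Fatou's inequality
\begin{equation}\label{fatou}
\Big\|\liminf_{k\to\infty}g_k\Big\|_X\le\liminf_{k\to\infty}\|g_k\|_X.
\end{equation}

\begin{definition}
For a measurable function $g$ on an open set $\Omega$, let
$\|g\|_{X(\Omega)}$ be the norm in $X$ of its extension by zero, which is the
smallest norm of any extension. The \emph{homogeneous ball Banach Sobolev
space} $\dot W^{1,X}(\Omega)$ consists of those $f\in L^1_\loc(\Omega)$ that
have a weak gradient with $\|\,|\nabla f|\,\|_{X(\Omega)}<\infty$.
\end{definition}

\begin{definition}\label{domain}
Let $\varepsilon\in(0,1]$. An open set $\Omega$ is an
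\emph{$(\varepsilon,\infty)$-domain} if any two distinct points
$x,y\in\Omega$ are joined by a curve $\Gamma\subset\Omega$ of length at most
$|x-y|/\varepsilon$ such that
$$
\operatorname{dist}(z,\partial\Omega)\ge
\frac{\varepsilon|x-z||y-z|}{|x-y|}\quad\text{for all }z\in\Gamma.
$$
We set $\operatorname{dist}(z,\emptyset):=\infty$, so that $\rn$ is a
$(1,\infty)$-domain.
\end{definition}

Here are the two classical results that we use without proof.

\begin{lemma}\label{quoted}
\begin{enumerate}
\item[\rm(i)] {\rm(Lorentz--Luxemburg; see \cite[Chapter 1, Theorem 2.7]{bs}
and, in this setting, \cite[Lemma 2.6]{zyyw}.)} If $Y$ is a ball Banach
function space and $g:\rn\to[0,\infty]$ is measurable, then
\begin{equation}\label{dual}
\|g\|_Y=\sup\left\{\int_{\rn}gh:\ h\ge0,\ \|h\|_{Y'}\le1\right\}.
\end{equation}
\item[\rm(ii)] {\rm(Fefferman--Stein \cite[Lemma 1]{fs}.)} If
$p\in(1,\infty)$ and $g,h\ge0$ are measurable, then
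$\int_{\rn}(\M g)^ph\le C_{n,p}\int_{\rn}g^p\M h$.
\end{enumerate}
\end{lemma}

\section{Characterization of $\dot W^{1,X}(\Omega)$}\label{s3}

Theorems 3.1 and 3.12 of \cite{zyy} are the following statement with the
additional hypothesis that $X$ and $X'$ have absolutely continuous norms.

\begin{theorem}\label{main}
Let $\Omega$ be $\rn$ or an $(\varepsilon,\infty)$-domain, let
$p\in[1,\infty)$, and let $\gamma\in\mathbb R\setminus\{0\}$. Suppose that
$X$ is a ball Banach function space for which
\begin{enumerate}
\item[\rm(i)] $Y:=X^{1/p}$ is a ball Banach function space;
\item[\rm(ii)] $\M$ is bounded on $Y'$;
\item[\rm(iii)] in the case $p=1$, $\M$ is also bounded on $X$.
\end{enumerate}
Then $\dot W^{1,X}(\Omega)$ consists exactly of those $f\in L^1_\loc(\Omega)$
for which the quantity $[f]_{X,\Omega}$ in \eqref{functional} is finite, and
for these $f$,
$$
[f]_{X,\Omega}\sim\|\,|\nabla f|\,\|_{X(\Omega)}.
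$$
The constants depend only on $n$, $p$, $\gamma$, $\varepsilon$, and the
operator norms in {\rm(ii)} and {\rm(iii)}.
\end{theorem}

Two observations serve both halves of the proof. First,
\begin{equation}\label{maximal}
\|\M g\|_X\lesssim\|g\|_X\quad\text{for all }g\in X.
\end{equation}
For $p=1$ this is (iii). For $p>1$ it follows from \eqref{dual}, because
Lemma \ref{quoted}(ii) and hypothesis (ii) give, for $h\ge0$ with
$\|h\|_{Y'}\le1$,
$$
\int_{\rn}(\M g)^ph\lesssim\int_{\rn}|g|^p\M h
\le\|\,|g|^p\|_Y\|\M h\|_{Y'}\lesssim\|g\|_X^p.
$$
Second, since $\|g\|_X^p=\|\,|g|^p\|_Y$, we have
\begin{equation}\label{F}
[f]_{X,\Omega}^p=\sup_{\lambda>0}\|F_\lambda\|_Y,\quad\text{where}\quad
F_\lambda(x):=\lambda^p\int_{\rn}
\one_{E_\lambda[f]}(x,y)|x-y|^{\gamma-n}\,dy.
\end{equation}
The function $F_\lambda(x)$ vanishes for $x\notin\Omega$, and it is jointly
measurable in $(\lambda,x)$ by Tonelli's theorem.

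\subsection{Necessity}

We need the Lusin--Lipschitz inequality on $\Omega$ in the following form.

\begin{lemma}\label{lusin}
Let $\Omega$ be an $(\varepsilon,\infty)$-domain, let
$f\in W^{1,1}_\loc(\Omega)$, and let $g$ be $|\nabla f|$ extended by zero.
For all distinct Lebesgue points $x,y\in\Omega$ of $f$,
$$
|f(x)-f(y)|\le C_0|x-y|\max\{\M g(x),\M g(y)\},
\quad\text{where}\quad
C_0:=\frac2\varepsilon\Big(\frac8\varepsilon\Big)^n.
$$
\end{lemma}

\begin{proof}
Let $\Gamma:[0,\ell]\to\Omega$ be the curve from $x$ to $y$ in Definition
\ref{domain}, parametrized by arc length. After passing to a subarc, we may
assume that
$$
d(t):=\min\{|\Gamma(t)-x|,|\Gamma(t)-y|\}>0\quad\text{for }t\in(0,\ell).
$$
Put $r(t):=\varepsilon d(t)/4$ and $D_t:=B(\Gamma(t),r(t))$. The larger of
$|\Gamma(t)-x|$ and $|\Gamma(t)-y|$ is at least $|x-y|/2$. Hence
$\operatorname{dist}(\Gamma(t),\partial\Omega)\ge2r(t)$, and
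$\overline{D_t}\subset\Omega$. For $0<a<b<\ell$, we claim that
\begin{equation}\label{slide}
|\langle f\rangle_{D_b}-\langle f\rangle_{D_a}|
\le2\int_a^b\langle g\rangle_{D_t}\,dt.
\end{equation}
For smooth $f$, integrate $\nabla f$ along the $2$-Lipschitz curve
$t\mapsto\Gamma(t)+r(t)w$ and average over $w\in B_1$. The general case
follows by mollification, since the balls $D_t$ with $t\in[a,b]$ lie in one
compact subset of $\Omega$ and their radii are bounded below.

Each $D_t$ lies in the ball of radius $2d(t)=8r(t)/\varepsilon$ centered at
whichever of $x$ and $y$ is nearer to $\Gamma(t)$. Therefore
$$
\langle g\rangle_{D_t}\le(8/\varepsilon)^n\max\{\M g(x),\M g(y)\}.
$$
Since $x$ and $y$ are Lebesgue points, the same inclusion shows that
$\langle f\rangle_{D_a}\to f(x)$ as $a\to0$ and
$\langle f\rangle_{D_b}\to f(y)$ as $b\to\ell$. The lemma now follows from
\eqref{slide} and $\ell\le|x-y|/\varepsilon$.
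\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
For measurable $h\ge0$, $x\in\rn$, and $t\in(0,\infty)$, we have
\begin{equation}\label{kernel}
\int_{\{y:\ |x-y|^\gamma<t\}}h(y)|x-y|^{\gamma-n}\,dy\lesssim t\,\M h(x).
\end{equation}
Indeed, for either sign of $\gamma$, the set
$\{y:\ 2^{-j-1}t\le|x-y|^\gamma<2^{-j}t\}$ is an annulus about $x$ whose radii
have ratio $2^{1/|\gamma|}$. It contributes at most
$2^{-j}t\,2^{n/|\gamma|}|B_1|\M h(x)$, and we sum over $j\ge0$.

Let $f\in\dot W^{1,X}(\Omega)$ and $G:=C_0\M g$, with $C_0$ and $g$ as in
Lemma \ref{lusin}. By \eqref{maximal}, $G\in X$. Fix $\lambda>0$ and set
$$
S:=\left\{(x,y)\in\rn\times\rn:\ x\ne y,\
|x-y|^\gamma<\lambda^{-p}G(x)^p\right\}.
$$
By Lemma \ref{lusin}, almost every $(x,y)\in E_\lambda[f]$ satisfies
$(x,y)\in S$ or $(y,x)\in S$. Let $h\ge0$ and $\|h\|_{Y'}\le1$. We exchange
$x$ and $y$ in the second alternative, and then apply \eqref{kernel} with
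$t=\lambda^{-p}G(x)^p$ to the functions $1$ and $h$. This gives
\begin{align*}
\int_{\rn}F_\lambda h
&\le\lambda^p\iint_S[h(x)+h(y)]\,|x-y|^{\gamma-n}\,dy\,dx\\
&\lesssim\int_{\rn}G^p(h+\M h)
\le\|G\|_X^p\|h+\M h\|_{Y'}\lesssim\|g\|_X^p,
\end{align*}
where the last step uses \eqref{maximal} and (ii). By \eqref{dual} and
\eqref{F}, we obtain
$[f]_{X,\Omega}\lesssim\|\,|\nabla f|\,\|_{X(\Omega)}$.
\end{proof}

\subsection{Sufficiency}

The next lemma is the main step. It involves no function space and no
condition on the open set.

\begin{lemma}\label{mollify}
Let $\Omega\subset\rn$ be open, $f\in L^1_\loc(\Omega)$, and
$N:=4+2|\gamma|$. With $F_\lambda$ as in \eqref{F}, define, for integers
$k\ge2$,
$$
G_k:=n\left[\frac p{\sigma\log k}\int_{k^{-N}}^{k^N}
F_\lambda\,\frac{d\lambda}\lambda\right]^{\frac1p}.
$$
There are functions $u_k\in C^1(\rn)$ that converge to $f$ in
$L^1_\loc(\Omega)$ and satisfy
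\begin{equation}\label{key}
|\nabla u_k(x)|\le G_k(x)+nk^{-4}
\quad\text{whenever }B(x,1/k)\subset\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_k:=\{z\in\rn:\ k^{-2}<|z|<k^{-1}\}$ and set
$$
\rho_k(z):=\frac{(\min\{|z|^{-n},k^{2n}\}-k^n)_+}{\sigma\log k},
\qquad
d\mu_k(z):=\frac{\one_{A_k}(z)}{\sigma\log k}\,\frac{dz}{|z|^n}.
$$
Then $\mu_k$ is a probability measure. The kernel $\rho_k$ is nonnegative and
Lipschitz, vanishes for $|z|\ge1/k$, and satisfies
$$
\int_{\rn}\rho_k=\frac{|B_1|+\sigma\log k-|B_1|}{\sigma\log k}=1,
\qquad
\nabla\rho_k(z)\,dz=-\frac{nz}{|z|^2}\,d\mu_k(z).
$$
Let $f_k:=kf/\max\{k,|f|\}$ on $\Omega$ and $f_k:=0$ elsewhere, and put
$u_k:=\rho_k*f_k\in C^1(\rn)$. Since $f_k\to f$ in $L^1_\loc(\Omega)$ and the
$\rho_k$ form an approximate identity with shrinking supports, $u_k\to f$ in
$L^1_\loc(\Omega)$.

Suppose that $B(x,1/k)\subset\Omega$, and for $z\in A_k$ let
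$$
Q(z):=\frac{|f_k(x)-f_k(x-z)|}{|z|^{1+\gamma/p}}.
$$
From $\int\nabla\rho_k=0$ and Jensen's inequality, we get
\begin{equation}\label{jensen}
|\nabla u_k(x)|^p
\le\left[n\int\frac{|f_k(x)-f_k(x-z)|}{|z|}\,d\mu_k(z)\right]^p
\le n^p\int Q(z)^p|z|^\gamma\,d\mu_k(z).
\end{equation}
On $A_k$ we have $|z|^{\pm\gamma/p}\le k^{2|\gamma|}$, so
$Q(z)\le2k\cdot k^2\cdot k^{2|\gamma|}\le k^N$. Moreover, truncation is
$1$-Lipschitz, so $Q(z)>\lambda$ implies $(x,x-z)\in E_\lambda[f]$.
Consequently,
$$
Q(z)^p=p\int_0^{Q(z)}\lambda^p\,\frac{d\lambda}\lambda
\le k^{-Np}+p\int_{k^{-N}}^{k^N}\lambda^p\,
\one_{E_\lambda[f]}(x,x-z)\,\frac{d\lambda}\lambda.
$$
Insert this into \eqref{jensen}. The first term contributes at most
$(nk^{-4})^p$, because $k^{-N}|z|^{\gamma/p}\le k^{-4}$ on $A_k$. The second
contributes at most $G_k(x)^p$, by Tonelli's theorem and the definition of
$F_\lambda$. This proves \eqref{key}.
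\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Let $f\in L^1_\loc(\Omega)$ with $[f]_{X,\Omega}<\infty$, and take $u_k$ and
$G_k$ from Lemma \ref{mollify}. By \eqref{F},
$\int F_\lambda h\le[f]_{X,\Omega}^p$ whenever $h\ge0$ and $\|h\|_{Y'}\le1$.
Hence \eqref{dual} and Tonelli's theorem give
$$
\|G_k\|_X^p\le\frac{n^pp}{\sigma\log k}\int_{k^{-N}}^{k^N}
[f]_{X,\Omega}^p\,\frac{d\lambda}\lambda
=\frac{2Nn^pp}\sigma[f]_{X,\Omega}^p.
$$
By \eqref{fatou} and \eqref{maximal}, the function
$H:=2\liminf_{k\to\infty}\M G_k$ satisfies $\|H\|_X\lesssim[f]_{X,\Omega}$. In
particular, $H$ is locally integrable. It remains to show that $f$ has weak
derivatives bounded by $H$.

Choose $\varphi\in C_{\rm c}^\infty(B_1)$ with $0\le\varphi\le2/|B_1|$ and
$\int\varphi=1$, and let $\varphi_t:=t^{-n}\varphi(\cdot/t)$. If
$\overline{B(x,t)}\subset\Omega$, then \eqref{key} holds throughout $B(x,t)$
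for all large $k$, and $u_k\to f$ in $L^1(B(x,t))$. Thus
$$
|\nabla(\varphi_t*f)(x)|
=\lim_{k\to\infty}|(\nabla\varphi_t)*u_k(x)|
=\lim_{k\to\infty}|\varphi_t*\nabla u_k(x)|\le H(x).
$$
It follows that, for $\psi\in C_{\rm c}^\infty(\Omega)$ and
$j\in\{1,\dots,n\}$,
$$
\left|\int_\Omega f\,\partial_j\psi\right|
=\lim_{t\to0}\left|\int_\Omega\psi\,\partial_j(\varphi_t*f)\right|
\le\int_\Omega|\psi|H.
$$
So $\psi\mapsto-\int_\Omega f\,\partial_j\psi$ extends to a linear functional
of norm at most $1$ on $L^1(\Omega,H\,dx)$. Such a functional has the form
$\psi\mapsto\int_\Omega\psi\,b_jH$ with $|b_j|\le1$, which means that
$\partial_jf=b_jH$ in the weak sense. Therefore $f\in\dot W^{1,X}(\Omega)$ and
$$
\|\,|\nabla f|\,\|_{X(\Omega)}\le\sqrt n\,\|H\|_X\lesssim[f]_{X,\Omega}.
$$
Theorem \ref{main} is proved.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The proof of the sufficiency works on every open set $\Omega$,
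with a constant independent of $\Omega$. It uses only hypothesis (i) and
\eqref{maximal}.
\item[(ii)] Besides its two main theorems, \cite{zyy} records variants for
$p=1$ and a restricted range of $\gamma$ in which $\M$ need not be bounded on
$X$ (Propositions 3.9 and 3.14 there). We do not reprove those variants.
\end{enumerate}
\end{remark}

\section{Application to Lorentz Spaces}\label{s4}

Every space covered by the two main theorems of \cite{zyy} is covered by
Theorem \ref{main}, so we do not repeat the examples given there. The Lorentz
spaces $L^{r,\tau}$ show what is gained by dropping absolute continuity.

\begin{theorem}\label{lorentz}
Let $\Omega$ and $\gamma$ be as in Theorem \ref{main}, and let
$1\le p<r<\infty$ and $p\le\tau\le\infty$. A function $f\in L^1_\loc(\Omega)$
belongs to $\dot W^{1,L^{r,\tau}}(\Omega)$ exactly when
$[f]_{L^{r,\tau},\Omega}<\infty$, and then
$[f]_{L^{r,\tau},\Omega}\sim\|\,|\nabla f|\,\|_{L^{r,\tau}(\Omega)}$.
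\end{theorem}

\begin{proof}
We use three standard facts from \cite[Chapter 4, Section 4]{bs}, valid for
$a\in(1,\infty)$ and $b\in[1,\infty]$. The space $L^{a,b}$ is a Banach
function space under an equivalent norm. Its associate space is $L^{a',b'}$,
where primes on exponents denote conjugates. By the Marcinkiewicz
interpolation theorem, $\M$ is bounded on it.

Give $Y:=L^{r/p,\tau/p}$ such a norm and put $X:=Y^p$. By \eqref{dual} and the
inequalities of Minkowski and H\"older, $X$ is a ball Banach function space.
It equals $L^{r,\tau}$, with an equivalent norm. The facts above verify the
hypotheses of Theorem \ref{main}, whose conclusion is unaffected by passing to
an equivalent quasi-norm.
\end{proof}

\begin{remark}
The range $p<\tau<\infty$ of Theorem \ref{lorentz} is in
\cite[Subsection 4.6]{zyy}. The case $\tau=1<r$, which we obtain with $p=1$,
is one of those left open in the closing remark of that subsection.
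\end{remark}

\end{document}
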